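# Sharp Bounds on Baryonic Compression and the Gamma-Ray Flux from the Galactic Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions of the dark matter annihilation flux from the Galactic center depend on an assumed history of baryonic infall and feedback. We replace this history by inequalities. Suppose that the phase-space density of the halo does not increase with energy and that the local velocity distribution is centrally peaked. The present Galactic potential then forces a minimum density in the inner Galaxy. We derive it in closed form, with optimal constants, for spherical halos of arbitrary inner anisotropy, for axisymmetric two-integral halos, and for isotropic halos of any shape. For a benchmark Milky Way with the standard local Maxwellian, the flux at 1° is more than eight times that of a flat core. At every angle up to 20° it exceeds that of the largest core for which Fermi-LAT excludes the thermal wino. We also prove an optimal upper bound on the compression of an isotropic halo, valid for every collisionless history.

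## 1. Introduction

Neutralino annihilation in the Galactic halo produces gamma rays at a rate proportional to the square of the dark matter density. Mambrini, Muñoz, Nezri and Prada [1] found that the infall of baryons steepens an NFW cusp to about $r^{-1.45}$. This brings supergravity signals within reach of GLAST, now Fermi-LAT. Their calculation uses the adiabatic prescription of Refs. [2,3].

The compression has since been computed with conserved actions [4] and calibrated on simulations [5]. Feedback can reverse it [6], and dynamical models of our Galaxy favor a centrally heated halo [7]. Current ranges for the flux therefore come from sets of simulations [8,9], or from profiles fitted to mass measurements [10]. Conservative analyses insert a constant-density core of adjustable size. For example, Safdi and Xu [11] exclude the thermal wino for cores up to about 6.7 kpc. These methods do not determine the smallest flux that the dynamics permits.

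The closest earlier results are consistency conditions. The central slope of a halo constrains its anisotropy [12], and some cored profiles have negative or non-monotonic distribution functions in a baryonic potential [13,14]. Ref. [15] reconstructs the outer halo from the local velocity distribution and leaves the inner density free.

Here we minimize the inner density over whole classes of distribution functions (Theorem 1), and maximize it over collisionless histories (Theorem 2). Our tools are the Liouville mapping familiar from gravitational focusing [16], step distributions as in Tremaine and Gunn [17], and phase-space rearrangement [18,19]. To our knowledge the resulting bounds are new.

## 2. The gamma-ray flux

For a velocity-independent cross section, the flux at an angle $\psi$ from the center is

$$
\Phi_\gamma(E_\gamma,\psi)=\sum_i\frac{dN^i_\gamma}{dE_\gamma}\frac{\langle\sigma_i v\rangle}{8\pi m_\chi^2}\,J(\psi),\qquad J(\psi)=\int\rho^2\,dl. \tag{1}
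$$

A pointwise lower bound on $\rho$ thus bounds the flux in every direction.

Let $R$ be the solar radius and $\rho_\odot$ the local density. Suppose that $\rho\ge n_j\rho_\odot$ for $r<r_j$, where $r_1<\dots<r_N=R$ and the $n_j$ decrease. Adding the chords through these spheres gives, for $\psi\le90^\circ$,

$$
J(\psi)\ge2\rho_\odot^2\sum_{j=1}^N\,(n_j^2-n_{j+1}^2)\,(r_j^2-R^2\sin^2\psi)_+^{1/2}, \tag{2}
$$

where $n_{N+1}=0$ and $y_+=\max(y,0)$.

## 3. The compression of the halo

### 3.1 Equilibria and hypotheses

Let $f(\mathbf x,\mathbf v)\ge0$ be the stationary phase-space density of the dark matter. It moves in the total potential $U$ of baryons and dark matter, with energy $E=v^2/2+U$. Brackets $\langle\cdot\rangle$ now denote averages over dark matter velocities at the Sun. At an inner point $\mathbf x$ we define

$$
\Delta=U_\odot-U(\mathbf x)>0,\qquad D=2\Delta .
$$

We treat three classes of equilibria.

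- **(S)** $U$ is spherical and $f=f(E,L)$. We write $s=v_t$ for the tangential speed, $u=|v_r|$, and $\epsilon=r/R$.
- **(A)** $U$ is axisymmetric and $f=f(E,L_z)$. We write $s=|v_\phi|$, $u$ for the meridional speed, and $\epsilon$ for the cylindrical radius divided by $R$. We replace $f$ by its even part in $L_z$, which changes neither $\rho$ nor $\langle v_\phi^2\rangle$.
- **(I)** $U$ has any shape and $f=F(E)$.

In (S) and (A) we take $0<\epsilon<1$, set $\eta=\epsilon^2/(1-\epsilon^2)$, and write $g(u,s)$ for the value of $f$ at the Sun. The hypotheses are:

- **(H1)** $f$ does not increase with $E$ at fixed angular momentum. In class (I), $F$ does not increase.
- **(H2)** In classes (S) and (A), $g(u,s)$ does not increase with $s$ at fixed $u$.

Hypothesis (H2) concerns only the solar neighborhood. Centered Gaussians of either radial or tangential bias satisfy it.

Hypothesis (H1) is the classical sufficient condition for radial stability of a spherical system [16]. In class (S) it is preserved both by adiabatic compression and by diffusive heating. To see this, note that the radial action $J_r$ increases with $E$ at fixed $L$. So (H1) says that $f'\equiv\partial f/\partial J_r\le0$, and slow spherical changes leave $f(J_r,L)$ unchanged.

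For heating, consider a smooth decaying solution of $\partial_tf=(\mathcal Df')'$, with any $\mathcal D(J_r,L,t)\ge0$ and no flux at $J_r=0$. On a maximal interval where $f'>0$, the function $\mathcal Df'$ is non-negative and vanishes at the ends. Hence $\int\partial_tf'\,dJ_r=[(\mathcal Df')']\le0$ on that interval. It follows that $\int(f')_+\,dJ_r$ stays zero, however strong the heating.

### 3.2 The least compression

**Theorem 1.** *Under (H1) and (H2), the density at $\mathbf x$ obeys*

$$
\text{(S)}\qquad\frac{\rho}{\rho_\odot}\ge\frac{\sqrt3\,\Delta}{(1-\epsilon^2)\langle v_t^2\rangle}\qquad\text{if }\ 6\eta\Delta\le\langle v_t^2\rangle, \tag{3}
$$

$$
\text{(A)}\qquad\frac{\rho}{\rho_\odot}\ge\left[\frac{2\Delta}{(1-\epsilon^2)\langle v_\phi^2\rangle}\right]^{1/2}\qquad\text{if }\ 9\eta\Delta\le2\langle v_\phi^2\rangle, \tag{4}
$$

$$
\text{(I)}\qquad\frac{\rho}{\rho_\odot}\ge\left(1+\frac{6\Delta}{5\langle v^2\rangle}\right)^{3/2}. \tag{5}
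$$

*Given $U$, $\rho_\odot$ and the indicated local moment, each bound is attained at any chosen point in its range. A single distribution attains (5) at all points together. In class (I), moreover, the excess of $\rho$ over its bound is a non-decreasing function of $\Delta$.*

**Proof.** We first relate inner and local velocities in (S) and (A). Take a particle at $\mathbf x$ with velocity components $(u',s')$. A particle at the Sun has the same angular momentum if $s=\epsilon s'$. It also has the same energy if $u^2=u'^2+(1-\epsilon^2)s'^2-D$. When this expression is negative, the inner particle has less energy than the local particle $(0,\epsilon s')$. By (H1),

$$
f(\mathbf x;u',s')\ge g(\hat u,\epsilon s'),\qquad \hat u^2=\big(u'^2+(1-\epsilon^2)s'^2-D\big)_+ . \tag{6}
$$

When the bracket is non-negative, (6) is an equality and does not use (H1).

Next write $g=\int_0^\infty\mathbf 1[g>\tau]\,d\tau$. By (H1) and (H2), each set $\{g>\tau\}$ is, up to a null set, of the form $\{u<p(s)\}$ with $p\ge0$ non-increasing. For each such set we prove an inequality that is linear in its indicator, and then integrate over $\tau$.

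*Class (S).* Regard $p$ as a function of $z=s^2$, and put $\zeta=(1-\epsilon^2)s'^2$, so that $z=\eta\zeta$ in (6). The set contributes $2\pi\int p\,dz$ to $\rho_\odot$. By (6), it contributes at least $2\pi\mathcal I/(1-\epsilon^2)$ to $\rho$, where

$$
\mathcal I=\int_0^{\zeta_1}\sqrt{p(\eta\zeta)^2+D-\zeta}\;d\zeta,\qquad
\zeta_1=\sup\{\zeta:\ p(\eta\zeta)>0,\ p(\eta\zeta)^2+D>\zeta\}.
$$

Define

$$
K(z)=k\left(1-\frac{z}{2\langle v_t^2\rangle}\right)_+,\qquad k=\frac{\sqrt3D}{\langle v_t^2\rangle}.
$$

Then $\int_0^\infty K\,dz=\sqrt3D$ and $\langle K\rangle\ge k/2$. The condition in (3) reads $k\eta\le1/\sqrt3$. We claim that

$$
\mathcal I\ge\int_0^\infty pK\,dz. \tag{7}
$$

If $\zeta_1<D$, then $p(\eta\zeta)=0$ for $\zeta>\zeta_1$. In that case $\mathcal I\ge\int p\,d\zeta\ge k\int p\,dz$, which gives (7).

Otherwise put $p_1^2=\zeta_1-D$. Monotonicity gives $p\ge p_1$ for $\zeta<\zeta_1$ and $p\le p_1$ for $\zeta>\zeta_1$. Therefore

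$$
\int pK\,dz\le\sqrt3Dp_1+\frac1{\sqrt3}\int_0^{\zeta_1}(p-p_1)\,d\zeta .
$$

Let $h(p)=\sqrt{p^2+D}$, so that $h(p_1)=\sqrt{\zeta_1}$. By concavity of the square root, for $0<\zeta<\zeta_1$,

$$
\sqrt{p^2+D-\zeta}\ge\sqrt{\zeta_1-\zeta}+h(p)-h(p_1).
$$

Combining these estimates gives $\mathcal I-\int pK\,dz\ge T_1+T_2$, with

$$
T_1=\tfrac23h(p_1)^3-\sqrt3Dp_1,\qquad
T_2=\int_0^{\zeta_1}\Big[h(p)-h(p_1)-\frac{p-p_1}{\sqrt3}\Big]d\zeta .
$$

Choose units with $D=1$, and set $p_1=\tan\theta$ and $\sin\theta_*=1/\sqrt3$. Then $T_1$ factorizes:

$$
T_1=\sqrt3\,\sec^3\theta\,(\sin\theta-\sin\theta_*)^2(\sin\theta+2\sin\theta_*)\ge0 .
$$

If $\theta\ge\theta_*$, then $h'(p_1)=\sin\theta\ge1/\sqrt3$, and convexity of $h$ gives $T_2\ge0$.

If $\theta<\theta_*$, the Cauchy–Schwarz inequality $h(p)\ge\cos\theta_*+p\sin\theta_*$ and $\zeta_1=\sec^2\theta$ give

$$
T_2\ge-\sec^3\theta\,[1-\cos(\theta_*-\theta)]\ge-\tfrac12\sec^3\theta\,(\theta_*-\theta)^2 .
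$$

Also $\sin\theta_*-\sin\theta\ge(\theta_*-\theta)\cos\theta_*$, so $T_1\ge\tfrac43\sec^3\theta\,(\theta_*-\theta)^2$. Thus $T_1+T_2\ge0$ in both cases, proving (7).

Integration over $\tau$ yields $(1-\epsilon^2)\rho\ge\rho_\odot\langle K\rangle\ge\rho_\odot k/2$, which is (3).

*Class (A).* Put $\xi=\sqrt{1-\epsilon^2}\,s'$, so that $s=\sqrt\eta\,\xi$. A level set contributes $2\pi\int p^2ds$ to $\rho_\odot$. It contributes at least $2\pi\mathcal I/\sqrt{1-\epsilon^2}$ to $\rho$, where now

$$
\mathcal I=\int_0^{\xi_1}(p^2+D-\xi^2)\,d\xi,\qquad \xi_1=\sup\{\xi:\ p>0,\ p^2+D>\xi^2\}.
$$

Take

$$
K(s)=k\left(1-\frac{s^2}{3\langle v_\phi^2\rangle}\right)_+,\qquad k=\frac32\sqrt{\frac{D}{\langle v_\phi^2\rangle}} .
$$

Then $\int_0^\infty K\,ds=\sqrt{3D}$ and $\langle K\rangle\ge2k/3$. The condition in (4) reads $k\sqrt\eta\le1$.

If $\xi_1^2<D$, then as before $\mathcal I\ge\int p^2d\xi\ge\int p^2K\,ds$. Otherwise, with $p_1^2=\xi_1^2-D$,

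$$
\mathcal I=\tfrac23(p_1^2+D)^{3/2}+\int(p^2-p_1^2)_+\,d\xi
\ \ge\ \sqrt{3D}\,p_1^2+k\int(p^2-p_1^2)_+\,ds\ \ge\ \int p^2K\,ds .
$$

The first inequality uses the arithmetic–geometric mean inequality for $p_1^2/2$, $p_1^2/2$ and $D$. Integration over $\tau$ gives (4).

*Class (I).* Write $F=\int_0^\infty\mathbf 1[E<e(\tau)]\,d\tau$. Steps with $e\le U_\odot$ are invisible at the Sun, and contribute non-negatively to $\rho$ and to $d\rho/d\Delta$. For the other steps put $w=2(e-U_\odot)$.

The measure $d\mu=(4\pi/3)\,w^{3/2}d\tau/\rho_\odot$ has total mass one, and $\int w\,d\mu=\frac53\langle v^2\rangle$. Moreover,

$$
\frac\rho{\rho_\odot}\ge\int\Big(1+\frac Dw\Big)^{3/2}d\mu,\qquad
\frac1{\rho_\odot}\frac{d\rho}{d\Delta}\ge\int\frac3w\Big(1+\frac Dw\Big)^{1/2}d\mu .
$$

Both integrands are log-convex in $w$, and hence convex. Jensen's inequality gives (5) and the statement about the excess.

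*Attainment.* In (I), take a single step with $w=\frac53\langle v^2\rangle$. In (S) and (A), take $f$ constant on

$$
L<Rt,\qquad E<U_\odot+\frac{L^2}{2R^2}+\frac{p^2}2,
$$

and zero elsewhere, with $L$ replaced by $|L_z|$ in (A). This satisfies (H1) and (H2), and fills the cylinder $u<p$, $s<t$ at the Sun. Choose

$$
(p^2,t^2)=(\Delta,\,2\langle v_t^2\rangle)\ \text{ in (S)},\qquad (p^2,t^2)=(4\Delta,\,3\langle v_\phi^2\rangle)\ \text{ in (A)}.
$$

The stated conditions imply $\eta(p^2+D)\le t^2$. So at $\mathbf x$ the distribution fills the whole ellipsoid $u'^2+(1-\epsilon^2)s'^2<p^2+D$. The ratio of its volume to that of the cylinder equals the right side of (3) or (4). ∎

Optimality here refers to a fixed total potential. Where the extremal cylinder extends beyond the escape speed, knowledge of that speed could strengthen the bound.

Neither hypothesis can be dropped from (3). Without (H2), removing all orbits with $L<L_0$ empties the center. Without (H1), take the cylinder above and delete the orbits that miss the solar sphere. Then $\rho/\rho_\odot\propto[(p^2+D)^{3/2}-D^{3/2}]/p$, which tends to zero with $p$ at fixed $\langle v_t^2\rangle$.

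Bounded violations cost only a bounded factor. Suppose that lowering $E$ at fixed angular momentum never multiplies $f$ by less than $q_1$. Suppose likewise that lowering $s$ never multiplies $g$ by less than $q_2$. Then (3) and (4) hold with the extra factor $q_1q_2$. Indeed, the envelope $g^*(u,s)=\sup_{\tilde u\ge u,\,\tilde s\ge s}g(\tilde u,\tilde s)$ is monotone, and (6) holds with $q_1q_2g^*$ on the right. The proof applies to $g^*$, and $g^*K\ge gK$.

### 3.3 A Maxwellian at the Sun

Direct detection experiments assume a full local distribution, which gives a stronger bound.

**Corollary.** *In class (S), let $g$ be a Maxwellian of one-dimensional dispersion $\sigma$. Put $x=\Delta/\sigma^2$ and $y=x/(1-\epsilon^2)$. Under (H1), at every $r<R$,*

$$
\frac\rho{\rho_\odot}\ge n(r)=n_0+\frac{\gamma(\frac32,\epsilon^2y)}{\epsilon^3\,\Gamma(\frac32)},\qquad n_0=e^x\,\frac{\Gamma(\frac32,y)}{\Gamma(\frac32)}, \tag{8}
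$$

*where $\gamma(\cdot,\cdot)$ and $\Gamma(\cdot,\cdot)$ are the incomplete gamma functions. The function $n(r)$ decreases to $1$ at $r=R$. Without (H1), one still has $\rho\ge n_0\rho_\odot$.*

**Proof.** Let $v'^2=u'^2+s'^2$. In (6),

$$
\hat u^2+\epsilon^2s'^2=\max(v'^2-D,\ \epsilon^2s'^2)\le\max(v'^2-D,\ \epsilon^2v'^2).
$$

Insert this in the Maxwellian and integrate over velocities, splitting at $v'^2=D/(1-\epsilon^2)$. The outer part gives $n_0$, and there (6) is an equality. The inner part gives the second term. The integrand decreases with $r$ and tends to the local Maxwellian as $r\to R$. ∎

### 3.4 The greatest compression

Let $f_0$ be the distribution before the infall, and let $f_0^*(V)$ be its decreasing rearrangement as a function of phase-space volume. Any collisionless evolution, followed by coarse-graining, gives a distribution $f$ with

$$
\int_\Omega f\,d^3x\,d^3v\le\int_0^{|\Omega|}f_0^*\,dV\qquad\text{for every phase-space set }\Omega. \tag{9}
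$$

This is the mixing theorem [19]. It requires neither slowness nor symmetry.

Let $V(E)$ be the phase-space volume below energy $E$ in the final potential, assumed finite at the occupied energies. Define Gardner's restacked state [18], $F_*(E)=f_0^*(V(E))$, and let $\rho_*$ be its density.

**Theorem 2.** *If $f=F(E)\ge0$ satisfies (9), then in every region $\mathcal B_c=\{U<c\}$,*

$$
\int_{\mathcal B_c}\rho\,d^3x\le\int_{\mathcal B_c}\rho_*\,d^3x,\qquad
\int_{\mathcal B_c}\rho^2\,d^3x\le\int_{\mathcal B_c}\rho_*^2\,d^3x. \tag{10}
$$

*The potential may have any shape, and $F$ need not be monotone. Both bounds are attained by $F_*$, which satisfies (9).*

**Proof.** The mass in $\mathcal B_c$ is $\int F(E)\,\pi_c(E)\,dV(E)$, where

$$
\pi_c(E)=\frac{\int_{U<c}(E-U)_+^{1/2}\,d^3x}{\int(E-U)_+^{1/2}\,d^3x}.
$$

For $E\le c$ we have $\pi_c=1$. For $E>c$, divide both integrands by $(E-c)^{1/2}$. The result decreases with $E$ where $U<c$, and does not decrease where $U\ge c$. Hence $\pi_c$ is non-increasing, and so is a positive superposition of steps $\mathbf 1[E<e]$. Applying (9) to each step gives the first inequality.

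Next, $\rho=4\pi\sqrt2\int F(E)\,(E-U)_+^{1/2}dE$ is a non-increasing function of $U$, and so is $\rho_*$. Their restrictions to $\mathcal B_c$ are therefore positive superpositions of the indicators of $\mathcal B_{c'}$ with $c'\le c$. Using the first inequality twice gives

$$
\int_{\mathcal B_c}\rho^2\le\int_{\mathcal B_c}\rho\rho_*\le\int_{\mathcal B_c}\rho_*^2 .\qquad∎
$$

As an example, take an isotropic initial cusp $\rho_0=A/r$ in the potential $g_0r$. Its distribution is $f_0=3Ag_0E^{-5/2}/(8\sqrt2\pi)$. Let the final potential be $U\propto r^a$, so that the circular speed obeys $v_c^2=aU$. With $U(r_E)=E$ and $B$ the beta function,

$$
V(E)=\frac{16\pi^2}{3a}\,B(3/a,5/2)\,(2E)^{3/2}r_E^3 .
$$

The initial volume is the case $a=1$. Equating the two volumes gives

$$
F_*=\frac{3Ag_0}{8\sqrt2\pi}\,\big(b\,g_0^3E^{3/2}r_E^3\big)^{-5/9},\qquad b=\frac{B(3/a,5/2)}{a\,B(3,5/2)} .
$$

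Integration over velocities then gives

$$
\rho_*=\frac32\,b^{-5/9}\,B\!\left(\frac32,\frac5{3a}-\frac23\right)\frac Ar\left(\frac{v_c^2}{a\,g_0r}\right)^{2/3}. \tag{11}
$$

For $a=1/4$, this is $\rho_*=0.555\,(A/r)(v_c^2/g_0r)^{2/3}\propto r^{-3/2}$. The circular-orbit rule [2], $g_0r_i^3=r^2v_c^2$, gives the same expression with coefficient $0.75$.

Thus no history ending in an isotropic halo can place more than about 74% of the circular-orbit mass inside any radius. The extremal halo has 55% of the circular-orbit emissivity. That this rule overestimates adiabatic compression was known numerically [4]. Theorem 2 shows that mergers and rapid infall cannot make up the difference in an isotropic halo.

### 3.5 The Milky Way

We use the benchmark

$$
v_c=220\,(r/R)^{1/8}\ \mathrm{km\,s^{-1}},\qquad R=8.2\ \mathrm{kpc},\qquad \sigma=170\ \mathrm{km\,s^{-1}},
$$

with dispersion $\sigma$ in each local velocity component. It encloses $3.7\times10^8M_\odot$ within 0.1 kpc, compared with the measured $(3.9\pm1)\times10^8M_\odot$ [20]. Within 2 kpc it encloses $1.6\times10^{10}M_\odot$, compared with $1.85\times10^{10}M_\odot$ in a bulge box of similar volume [21]. The standard halo model has $\sigma=168\ \mathrm{km\,s^{-1}}$ [22].

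For this benchmark, $x=\Delta/\sigma^2=6.70\,[1-(r/R)^{1/4}]$. The table lists the resulting lower bounds on $\rho/\rho_\odot$, rounded down. Row (A) refers to the Galactic plane, and dashes mark radii outside the range of a formula.

| $r$ (kpc) | 0.1 | 0.5 | 1 | 2 | 3 | 4 | 6 |
|---|---|---|---|---|---|---|---|
| $x$ | 4.47 | 3.37 | 2.74 | 1.99 | 1.49 | 1.10 | 0.50 |
| (S), Eq. (3) | 3.8 | 2.9 | 2.4 | 1.8 | 1.4 | – | – |
| (A), Eq. (4) | 2.9 | 2.6 | 2.3 | 2.0 | – | – | – |
| (I), Eq. (5) | 4.6 | 3.5 | 3.0 | 2.4 | 2.0 | 1.7 | 1.3 |
| Maxwellian, $n$ | 9.7 | 6.9 | 5.4 | 3.8 | 2.9 | 2.2 | 1.4 |
| Maxwellian without (H1), $n_0$ | 2.6 | 2.3 | 2.0 | 1.7 | 1.4 | 1.2 | 0.8 |

Inserting the row $n$, together with $n(R)=1$, in Eq. (2) gives

$$
J(1^\circ)\ge143,\qquad J(10^\circ)\ge84,\qquad J(20^\circ)\ge49\qquad(\text{in units of }\rho_\odot^2\ \mathrm{kpc}). \tag{12}
$$

A flat core of density $\rho_\odot$ inside the solar radius gives $2R\cos\psi$ in these units. The bounds exceed it by factors of 8.7, 5.2 and 3.2.

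In class (I), using only the local dispersion, Eq. (5) integrates exactly along the central line of sight:

$$
J(0)\ge2R\rho_\odot^2\left(1+\frac{3\kappa}5+\frac{\kappa^2}5+\frac{\kappa^3}{35}\right)=4.59\times2R\rho_\odot^2,\qquad \kappa=2.68 .
$$

This is the optimal bound on the contribution from $r<R$.

## 4. Supersymmetric models

The soft terms enter Eq. (1) only through the neutralino mass, cross sections and spectra. The bounds therefore apply to universal and non-universal scenarios alike, including all six cases of Ref. [1].

For $\rho_\odot=0.4\ \mathrm{GeV\,cm^{-3}}$, Eqs. (2) and (12) give $J\ge4.1\times10^{22}\ \mathrm{GeV^2\,cm^{-5}}$ throughout $\psi\le10^\circ$. Consider a neutralino that makes up all the dark matter and yields $N_\gamma$ photons per annihilation in a given energy band. Under the hypotheses of the Corollary, its intensity in that region is at least

$$
4.8\times10^{-9}\,N_\gamma\left(\frac{\langle\sigma v\rangle}{3\times10^{-26}\,\mathrm{cm^3\,s^{-1}}}\right)\left(\frac{100\ \mathrm{GeV}}{m_\chi}\right)^2\mathrm{cm^{-2}\,s^{-1}\,sr^{-1}} .
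$$

No inner slope, core radius or feedback parameter appears.

## 5. Confronting experiments

### 5.1 Fermi-LAT

Ref. [11] uses an Einasto profile held constant inside a radius $r_c$, and annuli from $1^\circ$ to $20^\circ$. With the customary parameters $\alpha=0.17$ and $r_s=20$ kpc, the plateau density is

$$
\rho_c=\rho_\odot\exp\left\{\frac2\alpha\left[(R/r_s)^\alpha-(r_c/r_s)^\alpha\right]\right\}.
$$

For $r_c=3.6$ kpc this is $3.75\rho_\odot$, and for $r_c=1.9$ kpc it is $9.3\rho_\odot$. Comparison with the table at 0.1 kpc shows that flat cores with $r_c\ge3.6$ kpc violate Eq. (3). With the local Maxwellian, those with $r_c\ge1.9$ kpc violate Eq. (8).

We can also compare fluxes directly. The largest core for which Ref. [11] excludes the thermal wino has $r_c\simeq6.7$ kpc, so that $\rho_c^2=1.98\rho_\odot^2$. Beyond $R$ the profile falls faster than $r^{-1.7}$. Hence, for $\psi\le20^\circ$,

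$$
J_{\rm core}(\psi)\le\rho_\odot^2\left(3.96\,R\cos\psi+\frac{R}{2.4\cos\psi}\right)<36\,\rho_\odot^2\ \mathrm{kpc}.
$$

Our bound (2) decreases with $\psi$ and is still $49\,\rho_\odot^2$ kpc at $20^\circ$. At the same local density, every halo satisfying the Corollary in the benchmark potential is therefore brighter than this excluded template in every annulus. At $1^\circ$ it is brighter by a factor of about four or more. Within this class, no core can lower the wino flux to the level needed to escape the search. This is a comparison of fluxes, and we have not repeated the likelihood analysis.

### 5.2 HESS

HESS compares regions near the center with control regions farther out [23]. A flat core can nearly cancel in this subtraction, so a lower bound on the contrast is also needed.

Take class (I) with a spherical potential, and let $\rho_{\min}$ be the bound (5). Define $H=\rho_{\min}^2-\rho_\odot^2$ for $r<R$ and $H=0$ outside. Inside $R$, the last statement of Theorem 1 shows that $\rho^2-H$ is non-negative and non-increasing in $r$. The same holds across and outside $R$, because $\rho$ is a non-increasing function of $U$.

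The line-of-sight integral of such a function does not increase with $\psi$. Thus, for $\psi_1<\psi_2\le90^\circ$,

$$
J(\psi_1)-J(\psi_2)\ge\int_{\psi_1}H\,dl-\int_{\psi_2}H\,dl>0. \tag{13}
$$

The potential and the two local quantities $\rho_\odot$ and $\langle v^2\rangle$ guarantee a residual signal after the subtraction.

## 6. Conclusion

Baryonic compression raises the Galactic center flux even when the history of the halo is unknown. Under two monotonicity conditions, the present potential imposes the optimal lower bounds (3)–(5). For isotropic halos, phase-space conservation imposes the optimal upper bounds (10). With the standard local Maxwellian, the minimum flux in our benchmark is more than three times that of a flat core at $20^\circ$, and more than eight times at $1^\circ$.

These results have limits. Equilibrium, (H1) and (H2) are assumptions, and a violent recent event could break them. A rotating bar and general three-integral halos are not covered. The local velocity distribution is adopted rather than measured, and the numbers in Sections 3.5–5 depend on the benchmark. Simulations and bulge mass models [8–10] generally suggest fluxes above our minimum. The minimum, however, holds for every equilibrium in the stated classes, without reference to a fitted profile or a feedback model.
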